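\documentclass[oneside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ucr}{\operatorname{cr}}
\newcommand{\DD}{\mathcal D}

\title[Decay of crossing numbers: a short proof]{A short proof of the decay theorem\\ for crossing numbers of sparse graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Balogh, Lea\~nos and Salazar says that from a large irreducible graph with crossing number $k$ one can delete $\Omega(k)$ edges and keep almost half of the crossing number. We give a short proof, which shows that any prescribed number of edges can be deleted while keeping crossing number at least $k/2-213$. The edges are chosen along one ladder-shaped piece of the graph, and three of them turn out to account for the whole loss. The proof also avoids a lemma of the original preprint that is false as stated.
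\end{abstract}

\maketitle

\section{Introduction}

The \emph{crossing number} $\ucr(G)$ is the least number of crossings with which the graph $G$ can be drawn on the sphere. Our graphs have no loops. They may have parallel edges, and these count towards degrees.

\subsection{The decay of crossing numbers}

How much of the crossing number survives the deletion of well-chosen edges? Richter and Thomassen~\cite{rt} showed that one edge can always be deleted so that at least $(2/5)\ucr(G)-O(1)$ survives. After work of Lomel\'{\i} and Salazar~\cite{ls} and of Bar\'at and T\'oth~\cite{bt}, the coefficient was recently raised to $2/3$ by Choi, Gauci, Hlin\v{e}n\'y, Masa\v{r}\'{\i}k and Wesolek~\cite{choi}. In dense graphs a positive proportion of the edges can be deleted at once, as shown by Fox and T\'oth~\cite{ft} and by \v{C}ern\'y, Kyn\v{c}l and T\'oth~\cite{ckt}.

\subsection{The decay of crossing numbers of sparse graphs}

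For sparse graphs one has to exclude padding, such as subdivided edges. Let $u,v$ be vertices of a $2$-connected graph $G$. Take a component of $G-\{u,v\}$, together with $u$, $v$ and the edges joining it to them. This subgraph is a \emph{blob} if it has a plane embedding with $u$ and $v$ on a common face. The graph $G$ is \emph{irreducible} if it has no blob; in particular, it then has minimum degree at least $3$. The main theorem of Balogh, Lea\~nos and Salazar~\cite{bls} is the following.

\begin{theorem}\label{thm:bls}
For every $\epsilon>0$ there is a $\gamma=\gamma(\epsilon)>0$, and for every $k\ge1$ an $m_0=m_0(\epsilon,k)$, such that the following holds. If $G$ is $2$-connected and irreducible, $\ucr(G)=k$ and $|E(G)|\ge m_0$, then $\ucr(G-E_0)>(1/2-\epsilon)k$ for some set $E_0$ of at least $\gamma k$ edges.
\end{theorem}

The proof in~\cite{bls} treats $\gamma k$ as an integer, and its estimates require rounding it down. We read the statement in the same way. Our proof needs this convention only when $k\le 213/\epsilon$; see Section~\ref{sec:rem}.

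\subsection{The main result}

We deduce Theorem~\ref{thm:bls} from a statement in which the number of deleted edges is arbitrary.

\begin{theorem}\label{thm:main}
For all positive integers $k$ and $r$ there is an $m_0$ such that the following holds. If $G$ is $2$-connected and irreducible, $\ucr(G)=k$ and $|E(G)|\ge m_0$, then $\ucr(G-E_0)\ge k/2-213$ for some set $E_0$ of $r$ edges.
\end{theorem}

Most of the proof in~\cite{bls} is a long count that produces many \emph{earrings}: edges whose ends are joined by two further short paths through vertices of small degree. Each deleted edge is then redrawn along one of its paths. Edge-disjoint earrings alone cannot give a coefficient above $4/9$, because the redrawn edges may cross each other (Section~\ref{sec:rem}).

We need only one path per edge, and a few lines of Euler's formula provide it (Section~\ref{sec:planar}). We choose all the edges along one \emph{ladder} (Section~\ref{sec:ladders}). The key step, Lemma~\ref{lem:three}, shows that deleting all of them does no more harm than deleting some three of them. Redrawing three edges at most doubles the number of crossings, up to a constant (Section~\ref{sec:proof}).

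Several ingredients come from earlier work. Light faces are a version of the nearly light cycles of~\cite{rt,ls}, and redrawing an edge along a short path is the embedding method used in~\cite{rt,ft,ckt,bls}. Ladders are variants of the nests of Hern\'andez-V\'elez, Salazar and Thomas~\cite{hst} and of the bands and fans of Dvo\v{r}\'ak, Hlin\v{e}n\'y and Mohar~\cite{dhm}. Lemmas~\ref{lem:tri} and~\ref{lem:closed} adapt results of~\cite{hst}. Routing a minimum cut along the cheapest of several edge-disjoint paths is a known device; see~\cite{bokal,choi}. The new point is the reduction to three edges.

\section{Two lemmas on planar graphs}\label{sec:planar}

A face of a $2$-connected plane graph is \emph{light} if its boundary consists of an edge, its \emph{base}, and a path with at most five edges whose internal vertices have degree at most $20$.

\begin{lemma}\label{lem:light}
A $2$-connected plane graph with $m$ edges and minimum degree at least $3$ has more than $m/21$ light faces.
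\end{lemma}

\begin{proof}
Give a face $f$ of length $\ell$ the weight $1-\ell/2+\ell/42+\sum_{v\in f}1/d(v)$. By Euler's formula the weights add up to $2+m/21$. Each weight is at most $1-\ell/7<1$. A face that is not light has $\ell\ge7$, or else has $\ell\ge3$ and two vertices of degree at least $21$. In the second case its weight is at most $1-\ell/7-4/7$. So only light faces have positive weight.
\end{proof}

Triangulations may have parallel edges. We use the sunflower lemma~\cite{er}: for all $s$ and $N$, every sufficiently large family of sets of size at most $s$ has $N$ members whose pairwise intersections are all equal.

\begin{lemma}\label{lem:tri}
Fix $N$. A triangulation of the sphere with sufficiently many marked triangles has edge-disjoint subgraphs $\sigma_0,\dots,\sigma_N$ and closed regions $\Omega_1,\dots,\Omega_N$ with disjoint interiors, $\Omega_i$ being bounded by $\sigma_{i-1}\cup\sigma_i$, such that one of the following holds.
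\begin{enumerate}
\item[(a)] The $\sigma_i$ are disjoint nested cycles.
\item[(b)] For some vertices $x,y$, called the \emph{poles}, the $\sigma_i$ are $xy$-paths (nested cycles through $x$, if $x=y$) that are otherwise disjoint, and every $\Omega_i$ contains a marked triangle.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a breadth-first search tree. If some vertex has depth greater than $N+1$, then each of the levels $1,\dots,N+1$ separates it from the root. In a triangulation such a separator contains a separating cycle, so (a) holds. We may thus assume that every fundamental cycle has length at most $2N+3$.

The edges outside the tree form a spanning tree of the dual, of maximum degree at most $3$. Each of its edges splits the triangles into the two sides of a fundamental cycle. Root this dual tree and descend, always into the subtree with the most marks. A step from $\mu$ marks keeps at least $(\mu-1)/3$ of them. Hence we meet as many nested fundamental cycles as we wish, with a marked triangle between any two.

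Regard these cycles as sets of vertices and edges, and choose $N+1$ of them with a common pairwise intersection $K$. As $K$ is the intersection of two paths of a tree, it is empty or a path. If it is empty, (a) holds. Otherwise let $x,y$ be its ends. Deleting the edges and internal vertices of $K$ from each cycle gives (b).
\end{proof}

\section{Ladders in nonplanar graphs}\label{sec:ladders}

From now on $G$ is $2$-connected and irreducible, $\ucr(G)=k\ge1$, and $\DD_0$ is an optimal drawing of $G$. Let $H$ be the plane graph obtained from $\DD_0$ by turning the crossings into vertices. It has minimum degree at least $3$. It is also $2$-connected~\cite[Section~2.2]{dhm}: a cut vertex would have to be a crossing, and reflecting one side of it would remove that crossing.

A \emph{ladder} of length $n$ consists of subgraphs $Z_0,\dots,Z_n$ of $G$, its \emph{rungs}, and closed regions $\Lambda_1,\dots,\Lambda_n$ of $\DD_0$, its \emph{cells}. The cells have disjoint interiors and contain no crossings. Any two rungs intersect in the same set $A$ of vertices, the \emph{apices}. There are two kinds of ladder.
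\begin{itemize}
\item In a \emph{closed} ladder the rungs are nested cycles, $|A|\le1$, and $\Lambda_i$ is the region between $Z_{i-1}$ and $Z_i$.
\item In an \emph{open} ladder there are two disjoint paths $T$ and $B$, the \emph{rails}. Each rung is a path from $T$ to $B$ with no internal vertex on them, and $\Lambda_i$ is a disc bounded by $Z_{i-1}$, $Z_i$ and segments of the rails. Each rail is either a single apex, or contains no apex and is part of the boundary of a face of $H$ outside the cells.
\end{itemize}
In both cases, all edges at a vertex of the ladder that is not on $Z_0\cup Z_n$ lie in the cells.

\begin{lemma}\label{lem:ladder}
Fix $k$ and $n$. If $G$ has sufficiently many edges, then it has a ladder of length $n$ that is either closed, or open with a light face of $H$ in every cell.
\end{lemma}

\begin{proof}
Triangulate $H$ by putting a new vertex, a \emph{centre}, in each face and joining it to the vertices of that face. Mark one triangle in each light face. By Lemma~\ref{lem:light} we may apply Lemma~\ref{lem:tri} with $N$ as large as we please. A pole has degree greater than $N$, so it is neither a crossing nor the centre of a light face. Each crossing therefore lies in at most two regions $\Omega_i$. Passing to a long run of consecutive regions, we may assume that none contains a crossing.

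For every centre $f$ on $\sigma_i$ that is not a pole, replace the two edges of $\sigma_i$ at $f$ by the detour along the boundary of its face on the side of $\Omega_i$. This gives a walk $W_i$ in $\Omega_i$ that visits no centres other than poles.

Suppose that (a) holds, or that $x=y$ is a vertex of $G$. Then $W_i$ winds once around the (possibly pinched) annulus $\Omega_i$, so it contains a cycle of $G$ that does the same. These cycles, for odd $i$, are the rungs of a closed ladder.

In the remaining cases we first define the rails. If $x$ is a vertex of $G$, let $T=\{x\}$. If $x$ is a centre, let $T$ be the path formed by its neighbours in the angle that $\bigcup\Omega_i$ occupies at $x$. Define $B$ likewise from $y$. If $x=y$, there are two such angles, and we use one for each rail; the rails are then disjoint.

The rails have at most two common vertices. Indeed, if they had three, then $x$ and $y$ would be distinct centres, and one of three paths $xuy$, $xvy$, $xwy$, say the second, would lie between the other two. The cycle $xuyw$ would bound a crossing-free disc with $v$ inside, and the component of $G-\{u,w\}$ containing $v$ would give a blob. So, passing to a shorter run of regions, we may assume that $T$ and $B$ are disjoint.

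For each $i\equiv2\pmod 4$ take a minimal path from $T$ to $B$ in $W_i$. These paths are the rungs of an open ladder. Such a rung, extended to the poles by an edge at each end where necessary, stays in $\Omega_{i-1}\cup\Omega_i\cup\Omega_{i+1}$. Hence the marked triangle of $\Omega_{i+2}$, and with it its light face, lies in the cell that follows this rung.
\end{proof}

\section{The embedding method: redrawing a ladder}\label{sec:emb}

Let $q=10k$, and fix a ladder of length $(r+1)q$. We picture its rungs from left to right. Let $E_0=\{e_1,\dots,e_r\}$, where $e_j$ is any edge in the cell $\Lambda_{jq}$.

Consider a drawing $\DD$ of $G-S$, where $S\subseteq E_0$, with fewer than $k$ crossings. A rung $Z_i$ is a \emph{gate} if its two cells $\Lambda_i,\Lambda_{i+1}$ contain no edge of $E_0$ and no edge that is crossed in $\DD$. Fewer than $2k$ edges are crossed, and one edge disqualifies at most three rungs. So there is a gate before $e_1$, a gate after $e_r$, and a gate between any two edges of $E_0$.

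Let $Z$ be a rung of a cell. In the plane graph drawn in that cell, a \emph{bridge} of $Z$ is a chord of $Z$, or a component of the complement of $Z$ together with the edges attaching it to $Z$. The \emph{main} bridge is the one containing the other rung of the cell. The remaining bridges are \emph{pockets}. By planarity, a pocket attaches only to a segment of $Z$ between consecutive attachments of the main bridge. This has the following consequence.
\begin{itemize}
\item[$(*)$] Suppose that $Z$ is uncrossed in some drawing, and that the only edges attached to $Z-A$ there are those of the main bridge. Then the pockets can be inserted close to $Z$, on either prescribed side, without new crossings.
\end{itemize}

\begin{lemma}\label{lem:closed}
If the ladder is closed, then $\ucr(G-E_0)=k$.
\end{lemma}

\begin{proof}
Suppose that $G-E_0$ has a drawing $\DD$ with fewer than $k$ crossings. Take a gate $Z$ before $e_1$ and a gate $Z'$ after $e_r$. Let $L$ be the part of $G$ that lies on $Z$ or to its left in $\DD_0$. By $2$-connectivity, every bridge of $Z$ in $L$ attaches to $Z-A$. So, apart from the pockets in the left cell of $Z$, there is just one such bridge. It lies on one side of the uncrossed cycle $Z$ in $\DD$, and by $(*)$ we can move the pockets to that side. Thus $L$ can be drawn in a disc bounded by $Z$, using only crossings that it has in $\DD$.

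The same holds for the part of $G$ on $Z'$ or to its right. Substituting these two discs into $\DD_0$ gives a drawing of $G$ with fewer than $k$ crossings, a contradiction.
\end{proof}

\begin{lemma}\label{lem:three}
If the ladder is open, then $\ucr(G-S)=\ucr(G-E_0)$ for some $S\subseteq E_0$ with $|S|\le3$.
\end{lemma}

\begin{proof}
Let $t=\ucr(G-E_0)$, and let $S\subseteq E_0$ be minimal with $\ucr(G-S)=t$. Suppose that $|S|\ge4$. Then $t<k$. Starting from an optimal drawing $\DD$ of $G-S$, we shall restore an edge of $S$ without exceeding $t$ crossings, which contradicts minimality.

\smallskip\noindent\emph{Two gates that agree.}
The boundaries of the two cells of a gate $Z$ form a graph $\Theta$ made of three paths $Z^-,Z,Z^+$ with common ends. Here $Z^-$ comes from the left cell and $Z^+$ from the right cell. Call $Z$ \emph{positive} if these paths leave their end on $T$ in the same cyclic order in $\DD$ as in $\DD_0$, and \emph{negative} otherwise.

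Choose three gates with at least two edges of $S$ between any two of them. Two of the three have the same sign, say $Z$ on the left and $Z'$ on the right. Reflecting $\DD$ if necessary, we may assume that both are positive. Let $\Lambda$ be the union of the cells between them.

\smallskip\noindent\emph{Making room.}
Erase from $\DD$ all vertices and edges of $\Lambda$ except those of $Z\cup Z'$. Erase also the pockets of $Z$ in its left cell and of $Z'$ in its right cell. Let $\DD'$ be the remaining drawing, and let $t'$ be its number of crossings.

The graph $\Theta$ is uncrossed in $\DD$. Let $\Phi$ be its face bounded by $Z\cup Z^+$. An edge of $\DD'$ attached to $Z-A$ belongs to the main bridge of the left cell. It therefore starts a path in that cell whose next vertex on $\Theta$ is an internal vertex of $Z^-$. This vertex is not on the boundary of $\Phi$, so the edge does not enter $\Phi$.

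Hence $\Phi$ contains a thin \emph{lens}: a disc that has $Z$ as part of its boundary and is otherwise disjoint from $\DD'$. By $(*)$, the pockets can be restored on the other side of $Z$. Symmetrically, we obtain a lens along $Z'$ and restore its pockets.

\smallskip\noindent\emph{A cut and a cheap route.}
In $\DD_0$, consider arcs that traverse $\Lambda$ from $T$ to $B$. They may end at apices, but must otherwise avoid all vertices and $Z\cup Z'$. Choose such an arc $\beta$ that cuts the fewest edges of $G-S$, say $\lambda$ of them, and cuts no edge of $G$ twice. (An arc ending inside an edge of a rail cuts that edge.)

By planar duality, $\Lambda$ contains $\lambda$ edge-disjoint paths of $G-S-A$ from $Z$ to $Z'$. Indeed, for each $i=1,\dots,\lambda$, one lies on the boundary of the region reachable from $T$ by cutting fewer than $i$ edges of $G-S$. We take them internally disjoint from $Z\cup Z'$, so that all their edges have been erased. If $\lambda=0$, put $c=0$. Otherwise one of them, $P$, has $c$ crossings in $\DD$ with edges of $\DD'$, where
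\begin{equation}\label{eq:c}
t'+\lambda c\le t<k.
\end{equation}

Let $z$ be the end of $P$ on $Z$, and let $p$ be its next vertex on $\Theta$. Then $p$ is an internal vertex of $Z^+$. If $z$ is an internal vertex of $Z$, the segment of $P$ from $z$ to $p$ lies in $\Phi$. If $z$ is an end of $Z$, replace this segment by the uncrossed segment of $Z^+$ from $z$ to $p$. In either case no edge of $\DD'$ at $z$ separates the resulting curve from the lens. Do the same at $Z'$, and remove loops from the curve. If $\lambda>0$, we thus obtain an arc $\alpha$ that joins the two lenses, avoids all vertices, and crosses $\DD'$ at most $c$ times.

\smallskip\noindent\emph{Redrawing.}
The arc $\beta$ divides $\Lambda$ into two halves. Copy the left half, drawn as in $\DD_0$, into the lens at $Z$, and the right half into the lens at $Z'$. Both gates are positive, so neither copy is mirrored. The edges cut by $\beta$ can therefore be rejoined by parallel curves along $\alpha$ that do not cross one another. Each rejoined edge receives at most $c$ crossings.

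If $\lambda\ge k$, then $c=0$ by~\eqref{eq:c}, and we rejoin all of them. If $\lambda<k$, then $\beta$ cuts at most one edge of $S$, since any two edges of $S$ are separated by at least $q-2\ge k$ rungs that avoid $S$. In this case we discard that edge, if there is one, and rejoin the other $\lambda$ edges.

In both cases there are at most $t'+\lambda c\le t$ crossings. Of the two or more edges of $S$ in $\Lambda$, at least one has been restored. This is the desired contradiction.
\end{proof}

\section{Proof of Theorems~\ref{thm:bls} and~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:ladder} gives a ladder of length $(r+1)q$. If it is closed, we are done by Lemma~\ref{lem:closed}. Otherwise let $e_j$ be the base of a light face in $\Lambda_{jq}$, and let $P_j$ be the rest of the boundary of that face. These faces can share only apices. An apex has degree greater than $20$, so it is not an internal vertex of any $P_j$.

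Let $S$ be given by Lemma~\ref{lem:three}, and take an optimal drawing of $G-S$. It has $t=\ucr(G-E_0)$ crossings. Draw each $e_j\in S$ alongside $P_j$. The at most three paths used have at most $15$ edges and $12$ internal vertices in total. A crossing that involves just one of these edges is doubled. A crossing between two of them is quadrupled, and there are at most $\binom{15}{2}=105$ such crossings. Passing an internal vertex costs at most $18$ crossings. Therefore
\[
k\le 2t+2\cdot105+12\cdot18=2t+426.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bls}]
Let $\gamma=\epsilon/214$. If $k>213/\epsilon$, apply Theorem~\ref{thm:main} with $r=\lceil\gamma k\rceil$, and note that $k/2-213>(1/2-\epsilon)k$. Otherwise $\lfloor\gamma k\rfloor=0$, and the empty set will do.
\end{proof}

\section{Concluding remarks}\label{sec:rem}

The first lemma of Section~5 in the arXiv version of~\cite{bls} asserts that a graph with $r$ edge-disjoint earrings has a set $E_0$ of $r$ edges with $\ucr(G-E_0)>\ucr(G)/2-O(r)$. Its proof omits the crossings between two redrawn edges, and the assertion is false. (We have not examined the journal version.)

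To see this, let $G$ be $K_n$ with every edge tripled, so that the $r=\binom n2$ triples are edge-disjoint earrings. Keeping one random edge of each triple shows that $\ucr(G)\ge9\ucr(K_n)$. Now delete any $r$ edges, and map the vertices by a random bijection onto an optimal drawing of $K_n$. Two independent edges cross with probability $\ucr(K_n)/(3\binom n4)$, so
\[
\ucr(G-E_0)\le\binom{2r}{2}\frac{\ucr(K_n)}{3\binom n4}\le\Bigl(\frac49+o(1)\Bigr)\ucr(G),
\]
while $r=o(\ucr(G))$. The position of the deleted edges therefore matters, and this is what the ladder controls. Our $m_0$, which Theorem~\ref{thm:bls} leaves unrestricted, is much larger than the value linear in $k$ proposed in~\cite{bls}. We do not know whether a linear value suffices for the coefficient $1/2$.

Finally, suppose that $\gamma k$ were rounded up in Theorem~\ref{thm:bls}. The theorem would then also assert, for every $k$, that a large irreducible graph has an edge $e$ with $\ucr(G-e)\ge k/2$, with no additive error. By~\cite{choi} this holds once $k$ exceeds an absolute constant. For the finitely many remaining values of $k$ we do not prove it, and neither does the argument in~\cite{bls}, whose additive loss for a single edge exceeds $10^7$.

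\end{document}
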